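\documentclass[11pt]{amsart}
\usepackage[a4paper,hmargin=3.2cm,vmargin=3.5cm]{geometry}
\usepackage{amssymb,enumerate,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand\C{\mathbb{C}}
\newcommand\Z{\mathbb{Z}}
\renewcommand\P{\mathbb{P}}
\renewcommand\Re{\operatorname{Re}}

\begin{document}

\begin{center}
{\bf\Large A short proof of the approximation theorem\\[1mm]
for regular directed immersions}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip

\begin{quote}
{\small
\noindent{\bf Abstract}\hspace*{0.1cm}
Alarc\'on and L\'arusson showed that the only obstruction to approximating a holomorphic immersion directed by an algebraically elliptic cone by proper regular directed immersions of an affine curve is a homotopy condition on its differential. We give a short proof of their theorem from Runge's theorem and Gromov's Oka principle. A formula without integrals gives a regular approximant with branch points, and slitting the curve removes these without changing its topology. No Mergelyan approximation, convex integration, period-dominating sprays, or induction on the topology is needed.

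\smallskip
\noindent{\bf Keywords}\hspace*{0.1cm}
Affine curve, directed immersion, algebraically elliptic manifold, Runge approximation, period problem

\noindent{\bf Mathematics Subject Classification (2020)}\hspace*{0.1cm}
Primary 32E30. Secondary 30F99, 32Q56, 53C42

}
\end{quote}


\section{Introduction and main result}\label{sec:intro}

\noindent
Let $Y$ be a connected compact complex submanifold of $\P^{n-1}$, $n\ge 2$, and let $A\subset\C^n\setminus\{0\}$ be the punctured cone on $Y$. Let $M$ be a connected smooth affine curve, obtained from a compact Riemann surface $\overline M$ by deleting finitely many points, its {\em ends}. We call a function or form {\em rational} if it is meromorphic on $\overline M$, and {\em regular} if it also has no poles in $M$. For a regular function, being proper means having a pole at every end. The $\C^n$-valued $(1,0)$-forms whose coefficient in any local coordinate lies in $A$ are the sections of a fibre bundle $\mathcal A\subset (T^*M)^{\oplus n}$. A holomorphic map $u$ from an open subset of $M$ to $\C^n$ is an {\em $A$-immersion} if $du$ is such a section.

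Runge approximation for holomorphic immersions directed by an Oka cone is due to Alarc\'on and Forstneri\v c \cite{AF}, and interpolation to Alarc\'on and Castro-Infantes \cite{AC}. Regular immersions directed by the null quadric were treated by Alarc\'on and L\'opez \cite{ALo}. The purpose of this paper is to give a simple proof of the general result in the algebraic category, which is the following theorem of Alarc\'on and L\'arusson \cite[Theorem 1.1]{AL}.

\begin{theorem}\label{t:main}
Suppose that the cone $A$ is algebraically elliptic and spans $\C^n$. For an $A$-immersion $u$ defined near a holomorphically convex compact set $K\subset M$, the following conditions are equivalent.
\begin{enumerate}[{\rm (i)}]
\item On some neighbourhood of $K$, $u$ is a uniform limit of regular $A$-immersions $M\to\C^n$.
\item On some neighbourhood of $K$, $u$ is a uniform limit of proper regular $A$-immersions $M\to\C^n$, which may be taken equal to $u$ on any prescribed finite subset of $K$.
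\item Over some neighbourhood of $K$, $du$ is homotopic, through continuous sections of $\mathcal A$, to a regular section of $\mathcal A$ on $M$.
\item Condition {\rm (iii)} holds with a regular section that is exact and has a pole at every end of $M$.
\end{enumerate}
\end{theorem}

In (ii) we also obtain interpolation of jets and properness of every component function. These refinements are known from \cite[Theorem 1.3]{AFLa} and \cite[Remark 4.1]{AL}, respectively.

The substance of the theorem is that (iii) implies (ii). We prove this in three steps. First, a dimension count shows that $du$ can be approximated by a regular section $s$ that is still exact near $K$ (Section \ref{sec:sections}). Second, the maps $w$ with $dw=hs$ for some function $h$ are given, without any integration, in terms of one arbitrary function. Hence Runge's theorem yields a regular such $w$ close to $u$, whose only defect is that $h$ has zeros. If these are simple, then deleting the preimage under $h$ of a generic ray leaves a domain that carries the homology of $M$ and on which $h$ has a logarithm (Section \ref{sec:gauss}). Third, we repeat the first step for $w$ on this domain. The resulting section is exact on all of $M$ (Section \ref{sec:proof}).

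\begin{remark}\label{r:intro}
(a) The proof in \cite{AL} first joins the components of $K$ and solves the period problem holomorphically, by induction on the Euler characteristic. This takes convex integration, specially chosen homology bases, and a Mergelyan theorem for nondegenerate maps into $A$ with prescribed periods \cite[Lemmas 3.3 and 3.4, Proposition 3.5]{AL}. The solution is then embedded in a period-dominating spray, which is made entire by Oka theory and regular by Forstneri\v c's algebraic approximation theorem \cite{F06}. None of these results is used here, and the cone $\C^n\setminus\{0\}$ needs no separate treatment. For later developments, see \cite{AFLa}, which builds on \cite{F06}, and \cite{ALo2}, which treats the null quadric in the non-orientable setting by means of period-dominating sprays.

(b) Several of our ingredients are borrowed. Lemma \ref{l:lift} is Gromov's method of composed sprays \cite{G89}, applied to algebraic approximation in \cite[Section 3]{F06}, and our treatment of the zeros of $\theta$ in Section \ref{sec:sections} is Gromov's device for localising algebraic sprays. Lemma \ref{l:dense} is modelled on Ramis's description of analytic sets of finite codimension as branched coverings \cite{Ra}; a simpler dimension count is used in \cite{AF} to make directed immersions nondegenerate. Adjusting periods by a scalar factor goes back to Gunning and Narasimhan \cite{GN} and was developed for vector-valued forms in \cite{AFLo}. In those papers the factor is kept free of zeros, which makes the problem nonlinear. Our formula without integrals is the classical recovery of a curve from its osculating hyperplanes. It is akin to the Weierstrass formulae in free form (see \cite{S}) and to the algebraic solution of underdetermined linear differential equations in \cite[2.3.8]{G86}. Branch points of minimal surfaces are removed by other means in \cite{AF2}. What we believe to be new is the combination of that formula with Lemmas \ref{l:dense} and \ref{l:slit} to solve the period problem.
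\end{remark}

Algebraic ellipticity of $A$ means that there is a regular map from an algebraic vector bundle over $A$ to $A$ that is the identity on the zero section and whose restriction to each fibre is a submersion at the origin. As $A$ is quasi-affine, the bundle is a quotient of a trivial one. So we may fix a regular map
\[
 \rho:A\times\C^N\to A
\]
such that, for all $a\in A$, $\rho(a,0)=a$ and $\rho(a,\cdot)$ is a submersion at $0$.

Apart from textbook complex analysis, we rely on two theorems, both of which also underlie \cite{AL}.
\begin{enumerate}
\item[(R)] {\em Runge's theorem} \cite[Theorem 10]{Ro}. A function holomorphic near a holomorphically convex compact set $K\subset M$ is a uniform limit on $K$ of regular functions that agree with it to a given order on a given finite subset of $K$.
\item[(O)] {\em Gromov's Oka principle} (\cite{G89}; see \cite[Theorem 5.4.4 and Corollary 5.6.14]{F17}). If $A$ is elliptic and $U\subset M$ is open, then two homotopic holomorphic maps $U\to A$ are homotopic through holomorphic maps.
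\end{enumerate}
Recall that $K$ is holomorphically convex if and only if it has no {\em holes}, that is, relatively compact components of $M\setminus K$. Such a set remains holomorphically convex when finitely many points are added to it. It also has arbitrarily small smoothly bounded holomorphically convex compact neighbourhoods, so the convergence in (R) can be had on a neighbourhood of $K$.

The following terminology will save repetition.

\begin{definition}\label{d:approx}
A map $u$, holomorphic near a compact set $K$, is {\em approximable on $K$} by maps of a given class if for every $\epsilon>0$, finite set $\Lambda\subset K$, and integer $r\ge1$, the class contains a map $v$, holomorphic near $K$, such that $|v-u|<\epsilon$ on $K$ and $v$ has the same $r$-jet as $u$ at each point of $\Lambda$.
\end{definition}

From now on, $A$ is as in Theorem \ref{t:main} and $K\subset M$ is compact and holomorphically convex.


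\section{Regular sections with unchanged periods}\label{sec:sections}

\noindent
In this section we make the differential of an $A$-immersion regular while keeping it exact near $K$. No nondegeneracy is assumed, and $K$ may be disconnected.

\begin{proposition}\label{p:sections}
Let $u$ be an $A$-immersion on an open neighbourhood $U$ of $K$ such that $du$ is homotopic over $U$ to a regular section $s_0$ of $\mathcal A$ on $M$. Then $u$ is approximable on $K$ by maps $v$ such that $dv$ agrees near $K$ with a regular section of $\mathcal A$ on $M$.
\end{proposition}

We need two lemmas. The point of the first is that $P$ need not be a submersion.

\begin{lemma}\label{l:dense}
Let $E_0$ be a dense linear subspace of a complex normed space $E$. Let $P:E\to\C^d$ be continuous, and holomorphic on each finite-dimensional affine subspace. Then every $\xi\in E$ is a limit of points $\eta\in E_0$ with $P(\eta)=P(\xi)$.
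\end{lemma}

\begin{proof}
Let $X=\{e\in E:P(\xi+e)=P(\xi)\}$. Consider the finite-dimensional subspaces $F\subset E_0$ such that $0$ is isolated in $X\cap F$, for example $F=0$. Since $X$ is defined by $d$ equations, they have dimension at most $d$, so we may fix a maximal one. Let $B\subset F$ be an arbitrarily small open ball about $0$ with $X\cap\overline B=\{0\}$. As $X$ is closed and the sphere $\overline B\setminus B$ is compact, there is $\delta>0$ such that $X$ misses $e+(\overline B\setminus B)$ whenever $\|e\|<\delta$. We claim that
\begin{equation}\label{eq:meets}
 X\cap(e+\overline B)\ne\varnothing\quad\text{for all $e\in E$ with $\|e\|<\delta$.}
\end{equation}
By the density of $E_0$ and the compactness of $\overline B$, it suffices to prove this for $e\in E_0$. Let $\Delta=\{t\in\C:\|te\|<\delta\}$ and consider the analytic set
\[
 V=\{(t,b)\in\Delta\times B: te+b\in X\}.
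\]
The projection $V\to\Delta$ is proper by the choice of $\delta$, so its image is analytic by the proper mapping theorem. The point $(0,0)$ is not isolated in $V$: this is clear if $e\in F$, and follows from the maximality of $F$ otherwise. It is the only point of $V$ over $0$, so $0$ is not isolated in the image. The image is therefore all of $\Delta$. In particular it contains $1$, which proves \eqref{eq:meets}.

Now take an arbitrarily small $e$ with $\xi+e\in E_0$, take $b\in\overline B$ with $e+b\in X$, and let $\eta=\xi+e+b$.
\end{proof}

Define regular maps $\rho_k:A\times\C^{kN}\to A$ by $\rho_1=\rho$ and
\[
 \rho_{k}(a,\xi_1,\ldots,\xi_k)=\rho\big(\rho_{k-1}(a,\xi_1,\ldots,\xi_{k-1}),\xi_k\big).
\]

\begin{lemma}\label{l:lift}
Let $U\subset M$ be open, $L\subset U$ be compact, and $f_0,f_1:U\to A$ be homotopic holomorphic maps. Then $f_1=\rho_k(f_0,\xi)$ near $L$, for some $k$ and some holomorphic map $\xi$ from a neighbourhood of $L$ to $\C^{kN}$.
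\end{lemma}

\begin{proof}
By (O), there is a homotopy of holomorphic maps $f_t:U\to A$, $t\in[0,1]$. Fix $\tau\in[0,1]$. The derivatives of $\rho(f_\tau(x),\cdot)$ at $0$ define an epimorphism of vector bundles $U\times\C^N\to f_\tau^*TA$. As $U$ is Stein, its kernel has a holomorphic complement $H$. The map
\[
 H\times A\to U\times A\times A,\qquad (x,\zeta,a)\mapsto(x,a,\rho(a,\zeta)),
\]
is injective on the compact set $\{(x,0,f_\tau(x)):x\in L\}$ and locally biholomorphic at each of its points. So it has a holomorphic inverse near $\{(x,f_\tau(x),f_\tau(x)):x\in L\}$. Hence, for all $t,t'$ close to $\tau$, we have $f_{t'}=\rho(f_t,\zeta)$ for a map $\zeta$ holomorphic near $L$. By compactness, this holds for every two consecutive points $t,t'$ of a fine enough partition of $[0,1]$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:sections}]
Let $L\subset U$ be a smoothly bounded holomorphically convex compact neighbourhood of $K$. Choose a regular $1$-form $\theta$ whose finite zero set $Z\subset M$ misses $L$. (Write a nowhere-vanishing holomorphic form as $\sum g_j\,dz_j$, where the $z_j$ are the coordinates of an affine embedding of $M$, and apply (R) to the $g_j$.) Lemma \ref{l:lift}, applied on $U\setminus Z$, gives $du/\theta=\rho_k(s_0/\theta,\xi)$ near $L$.

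As a map into $\C^n$, $\rho_k(a,\eta)$ is a polynomial in $\eta$ with constant term $a$ and with coefficients regular in $a$. Thus
\[
 \sigma(\eta):=\rho_k(s_0/\theta,\eta)\,\theta=s_0+\sum_{\alpha\ne0}\eta^\alpha\omega_\alpha
\]
for finitely many $\C^n$-valued rational forms $\omega_\alpha$ with no poles in $M\setminus Z$. Let $E$ be the space of maps $L\to\C^{kN}$ that extend holomorphically near $L$, with the supremum norm. Let $E_0$ consist of the regular maps $\eta:M\to\C^{kN}$ that vanish on $Z$ to an order exceeding the pole orders of all the $\omega_\alpha$. By (R) for $L\cup Z$, $E_0$ is dense in $E$. For $\eta\in E_0$, the form $\sigma(\eta)$ is regular, lies in $\mathcal A$ off $Z$, and equals $s_0$ on $Z$. It is therefore a regular section of $\mathcal A$ on $M$.

Given $\Lambda$ and $r$, enlarge $\Lambda$ within $\mathring L$ so that it meets each component of $\mathring L$. Choose finitely many smooth paths $\gamma_i$ generating $H_1(\mathring L,\Lambda;\Z)$. For $\eta\in E$, let $P(\eta)$ list the integrals $\int_{\gamma_i}\sigma(\eta)$ and the $r$-jets of $\eta$ on $\Lambda$. This is a continuous polynomial map, so Lemma \ref{l:dense} gives $\eta\in E_0$, arbitrarily close to $\xi$, with $P(\eta)=P(\xi)$. The form $\sigma(\eta)-\sigma(\xi)=\sigma(\eta)-du$ then has zero integral along every path in $\mathring L$ with endpoints in $\Lambda$, so it has a primitive $\psi$ on $\mathring L$ that vanishes on $\Lambda$. The $r$-jets of $\psi$ vanish on $\Lambda$, and $\psi\to0$ uniformly on $K$ as $\eta\to\xi$. Take $v=u+\psi$.
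\end{proof}


\section{Regular curves with a given Gauss map}\label{sec:gauss}

\noindent
In this section we solve the global problem with branch points allowed, and then show how to avoid them. A section of $\mathcal A$ is {\em full} if its $n$ components are linearly independent over $\C$.

\begin{proposition}\label{p:branched}
Let $s$ be a full regular section of $\mathcal A$ on $M$ and let $u$ be a primitive of $s$ near $K$. Then $u$ is approximable on $K$ by regular maps $w:M\to\C^n$ with the following properties.
\begin{enumerate}[{\rm (a)}]
\item $dw=hs$ for a regular function $h$ with $\Re h>0$ on $K$.
\item The zeros of $h$ are simple, and $h$ and all the components of $w$ are proper.
\end{enumerate}
\end{proposition}

\begin{proof}
Fix a proper regular function $z$, let a prime denote $d/dz$, and write $s=f\,dz$. As $s$ is full, the Wronskian $\det(f,f',\ldots,f^{(n-1)})$ is not identically zero. Given $\Lambda$ and $r$, let $Z\subset M$ be a nonempty finite set containing $\Lambda$ and the zeros of $dz$ and of the Wronskian. Extending $u$ by local primitives of $s$ near the points of $Z\setminus K$, we may assume that $Z\subset K$.

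Every meromorphic $\C^n$-valued map $w$ on an open subset of $M$ has a unique expansion $w=\sum_{j=0}^{n-1}a_jf^{(j)}$ with meromorphic coefficients. Here $a_{n-1}=\lambda w$ for a fixed row vector $\lambda$. Write $f^{(n)}=\sum_{j=0}^{n-1}c_jf^{(j)}$. The functions $c_j$ and the entries of $\lambda$ are rational, with no poles in $M\setminus Z$. Setting $a_{-1}=0$, we have
\[
 w'=\sum_{j=0}^{n-1}\big(a_j'+a_{j-1}+c_ja_{n-1}\big)f^{(j)}.
\]
So $dw$ is a multiple of $s$ if and only if
\[
 a_{j-1}=-a_j'-c_ja_{n-1}\quad\text{for } j=n-1,\ldots,1.
\]
These equations leave $\phi=a_{n-1}$ free and determine the other coefficients from it. Denoting the resulting map $w$ by $T\phi$, we have
\begin{equation}\label{eq:T}
 d(T\phi)=(S\phi)\,s,\qquad \lambda T\phi=\phi,\qquad T\lambda u=u,
\end{equation}
where $T$ and $S$ are linear differential operators whose coefficients are rational with no poles in $M\setminus Z$, and
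\begin{equation}\label{eq:S}
 S\phi=a_0'+c_0\phi=\pm\phi^{(n)}+\text{terms of lower order}.
\end{equation}
Fix $k$ so large that $T$ and $T\lambda$ take germs vanishing to order $k$ at a point of $Z$ to holomorphic germs with zero $r$-jet.

By (R), there are regular maps $\tilde u$ that tend to $u$ uniformly near $K$ and agree with $u$ to order $k$ on $Z$. Let $w=T\lambda\tilde u$. By \eqref{eq:T},
\[
 w-u=T\lambda(\tilde u-u)\quad\text{near }K.
\]
So $w$ has no poles on $Z$ and is thus regular, and it has the same $r$-jets as $u$ on $Z$. Moreover, $w\to u$ uniformly near $K$ as $\tilde u\to u$, by the Cauchy estimates away from $Z$ and then by the maximum principle around $Z$. By \eqref{eq:T}, $dw=hs$ for a rational function $h$. Since $s$ has no zeros, $h$ is regular and $h\to1$ uniformly on $K$. Fix such a $w$ that is close to $u$ and satisfies (a).

A generic perturbation now gives (b). The zeros of $h$ in $M$ are finite in number and lie outside $Z$. By (R), there is a regular function $\phi\not\equiv0$ that vanishes to order at least $k$ on $Z$ and to order exactly $n$ at each zero of $h$. Then $T\phi$ is regular with zero $r$-jets on $Z$, and by \eqref{eq:S} the regular function $g=S\phi$ has no zero in common with $h$. Multiplying $\phi$ by a high power of $z-c$, for a generic constant $c$, we can give it poles of arbitrarily high order at all the ends. Since $\phi=\lambda T\phi$, the same is then true of $T\phi$, hence of $d(T\phi)=gs$, and hence of $g$. So we may assume that $g$ and each component of $gs$ have a pole at every end. For all but finitely many $t\in\C$, the function $h+tg$ and each component of $(h+tg)s$ have a pole at every end, and $-t$ is not a critical value of $h/g$, so the zeros of $h+tg$ are simple. For small such $t$, the map $w+t\,T\phi$ satisfies both (a) and (b).
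\end{proof}

\begin{lemma}\label{l:slit}
Let $h$ be a proper regular function on $M$ with simple zeros and with $\Re h>0$ on $K$. Then $h$ has a holomorphic logarithm near some connected holomorphically convex compact set $L$ that contains $K$ and smooth loops generating $H_1(M,\Z)$.
\end{lemma}

\begin{proof}
The map $h:M\to\C$ is a branched covering with finitely many critical values, none of which is $0$. Choose a closed ray $R$ from $0$ into the left half-plane that avoids them. Then $h$ has a logarithm on $\Omega=M\setminus h^{-1}(R)$, and $K\subset\Omega$.

For small $\delta>0$, the $\delta$-neighbourhood $W$ of $R$ contains no critical values. It is convex, so $h^{-1}(W)$ is a disjoint union of copies of $W$, each containing one copy of $R$. Since $W\setminus R$ is connected, a path that meets one of these rays can be diverted around its tip, within the copy of $W$. Thus every path in $M$ with endpoints in $\Omega$ is homotopic, with fixed endpoints, to a path in $\Omega$. Hence $\Omega$ is connected and contains finitely many smooth loops generating $H_1(M,\Z)$.

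Take a connected compact subset of $\Omega$ containing $K$ and these loops, and fill in its holes to obtain $L$. Each ray in $h^{-1}(R)$ is connected and not relatively compact, so it meets no hole. Therefore $L\subset\Omega$.
\end{proof}


\section{Proper regular directed immersions}\label{sec:proof}

\noindent
In this section we put the three steps together.

\begin{proof}[Proof of Theorem \ref{t:main}]
Trivially, (ii) implies (i) and (iv) implies (iii).

(i) $\Rightarrow$ (iii) and (ii) $\Rightarrow$ (iv): When regular $A$-immersions $v$ tend to $u$ near $K$, the exact regular sections $dv$ tend to $du$ uniformly on a compact neighbourhood of $K$, so they are eventually homotopic to $du$ there. Properness of $v$ forces $dv$ to have a pole at every end.

(iii) $\Rightarrow$ (ii): We show that $u$ is approximable on $K$ by regular $A$-immersions with proper components. This suffices, as $K$ may first be replaced by a small holomorphically convex compact neighbourhood.

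Choose a basis $e_1,\ldots,e_n\in A$ of $\C^n$ and add $n$ new points $q_1,\ldots,q_n$ to $K$. Near $q_j$, define $u=z_je_j$, where $z_j$ is a local coordinate. Condition (iii) still holds because $A$ is connected. Fix $\epsilon$, $\Lambda$, and $r$ as in Definition \ref{d:approx}, with $q_1,\ldots,q_n\in\Lambda$. Each of the three approximations below is made to within $\epsilon/3$ on $K$ and preserves the $r$-jets on $\Lambda$.

First, Proposition \ref{p:sections} lets us approximate $u$ by a map $u_1$ whose differential extends to a regular section $s$ of $\mathcal A$. Since $s=e_j\,dz_j$ at $q_j$, the section $s$ is full.

Second, we approximate $u_1$ by a regular map $w$ with $dw=hs$ as in Proposition~\ref{p:branched}. Let $L$ be given by Lemma \ref{l:slit}. Near $L$, the map $w$ is an $A$-immersion, and $e^{t\log h}s$, $t\in[0,1]$, is a homotopy of sections of $\mathcal A$ from $s$ to $dw$.

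Third, we may therefore apply Proposition \ref{p:sections} to $w$ on $L$. We get a map $v$ on a connected neighbourhood of $L$, as close to $w$ on $L$ as we wish, whose differential extends to a regular section of $\mathcal A$. This section has zero integral along the loops in $L$, so it is exact on $M$. Thus $v$ extends to an $A$-immersion of $M$, which is meromorphic at the ends because $dv$ is.

It remains to see that each component $v_j$ has a pole at each end $p$ when $v$ is close enough to $w$ on $L$. If $p$ is the only end, this holds because $v_j$ is not constant. Otherwise $M\cup\{p\}$ is an affine curve, so it carries a regular function $g$ whose order of vanishing at $p$ equals the order of the pole of $w_j$. Then $w_j\,dg$ has a simple pole at $p$. A small circle about $p$ is homologous in $M$ to a smooth cycle $\gamma$ in $L$, so $\int_\gamma w_j\,dg\ne0$. For $v$ close to $w$ on $L$, we also have $\int_\gamma v_j\,dg\ne0$. Hence $v_j\,dg$ has a nonzero residue at $p$, and $v_j$ has a pole there.
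\end{proof}


\end{document}
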